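\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\Nalt}{N_{\rm alt}}

\begin{document}

\title[Co-alternative and co-flexible deformations]{Co-alternative and co-flexible deformations of universal enveloping algebras of Malcev algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

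\begin{abstract}
Using leading symbols we show that, in characteristic zero, a bialgebra deformation of the universal enveloping algebra of the traceless octonions is coassociative and cocommutative as soon as it satisfies the dual of just one of the left alternative, right alternative or flexible laws. Coassociativity follows from the same hypothesis for every finite-dimensional semisimple Malcev algebra, and from a single co-Moufang identity for every perfect or centerless one. The dual of $(xx)x=x(xx)$ is not enough.
\end{abstract}
\maketitle

\section{Introduction}
\begin{center}
\emph{In what follows $\m$ is a finite-dimensional Malcev algebra\\ over a field $k$ of characteristic zero}
\end{center}

The octonions of norm one form a loop in which associativity is replaced by the left, middle and right Moufang identities
\[
x(y(xz))=((xy)x)z,\quad (xy)(zx)=(x(yz))x,\quad ((yx)z)x=y(x(zx)).
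\]
These belong to the sixty identities of \emph{Bol-Moufang type} \cite{PV}, which equate two different bracketings of a word of length four in three letters. Shorter and weaker are the \emph{left alternative}, \emph{right alternative} and \emph{flexible} laws
\[
(xx)y=x(xy),\qquad (yx)x=y(xx),\qquad (xy)x=x(yx).
\]
The tangent algebra of an analytic Moufang loop is a \emph{Malcev algebra} \cite{Ma,Sa}, that is, an anticommutative algebra whose operators $\ad_a\colon b\mapsto[a,b]$ satisfy
\begin{equation}\label{eq:malcev}
J_{a,b}\ad_a+\ad_aJ_{a,b}=0,\qquad\text{where } J_{a,b}:=\ad_{[a,b]}-[\ad_a,\ad_b].
\end{equation}
The central simple ones that are not Lie algebras are the algebras $\M(\alpha,\beta,\gamma)$ of traceless octonions.

For an algebra $A$ with associator $(x,y,z)=(xy)z-x(yz)$, let $\Nalt(A)$ consist of the elements $a$ with $(a,x,y)=-(x,a,y)=(x,y,a)$ for all $x,y$. It is a Malcev algebra under the commutator. P\'erez-Izquierdo and Shestakov \cite{PS04} constructed a unital algebra $U(\m)$, generated by $\m\subseteq\Nalt(U(\m))$, which is universal for homomorphisms $\m\to\Nalt(A)$. For Lie algebras it is the usual enveloping algebra. We denote its product by $p$. It has a coassociative and cocommutative coproduct $\Delta$ and a counit $\epsilon$, both multiplicative, and its space of primitive elements is $\m$.

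As in \cite{PS15}, a \emph{bialgebra deformation} $U_h(\m)$ is the module $U(\m)[[h]]$ with a $k[[h]]$-linear product $p_h=\sum h^np_n$ and coproduct $\Delta_h=\sum h^n\Delta_n$ such that $p_0=p$, $\Delta_0=\Delta$, the unit and counit are $1$ and $\epsilon$, and $\Delta_h,\epsilon$ are homomorphisms of unital algebras. Tensor products over $k[[h]]$ are always completed. Neither associativity nor coassociativity is required. We write $x\bullet y=p_h(x\otimes y)$ and $\Delta_h(x)=\sum x_{[1]}\otimes x_{[2]}$. Deformations are \emph{equivalent} if some isomorphism between them is the identity modulo $h$, and \emph{trivial} if equivalent to $(p,\Delta)$. The \emph{Hopf-Moufang identities} arise from the Moufang identities by distributing the repeated letter with $\Delta_h$; the left one is
\[
\sum x_{[1]}\bullet(y\bullet(x_{[2]}\bullet z))=\sum((x_{[1]}\bullet y)\bullet x_{[2]})\bullet z .
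\]

Identities can also be imposed on the coproduct. Each bracketing $B$ of $r$ letters defines an iterated coproduct $\Delta_h^B$ with values in $U_h(\m)^{\otimes r}$. For $i<j$ let $p_h^{ij}$ multiply the $i$th tensor factor on the right by the $j$th one. The \emph{dual} of the identity that equates the bracketings $B,B'$ of a word with a letter repeated in positions $i,j$ is
\[
p_h^{ij}\Delta_h^B=p_h^{ij}\Delta_h^{B'}.
\]
The Moufang identities give the \emph{co-Moufang identities} of Klim and Majid \cite{KM}. In terms of the coassociator $C_h:=(\Delta_h\otimes\Id)\Delta_h-(\Id\otimes\Delta_h)\Delta_h$, the three shorter laws give
\[
p_h^{12}C_h=0,\qquad p_h^{23}C_h=0,\qquad p_h^{13}C_h=0,
\]
and we call $U_h(\m)$ \emph{left co-alternative}, \emph{right co-alternative} or \emph{co-flexible} accordingly.

In \cite{MP} Madariaga and P\'erez-Izquierdo showed that coassociative deformations of $U(\M(\alpha,\beta,\gamma))$ are cocommutative. In \cite{PS15}, the closest earlier work, P\'erez-Izquierdo and Shestakov showed that for central simple $\m$ the left and right co-Moufang identities together imply coassociativity, and for $\M(\alpha,\beta,\gamma)$ also cocommutativity. They deduced that in the latter case a deformation which in addition satisfies the left and right Hopf-Moufang identities is trivial. Their argument uses both co-Moufang identities to place the first term of $C_h(a)$, $a\in\m$, in $\Lambda^3\m$. On the dual side, obstructions to alternative star products appear in \cite{BBBS,VO}, whereas flexible non-associative star products are easy to produce \cite{VO}. Twists of non-coassociative bialgebras attached to $S^7$ are studied in \cite{GR}.

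We will show that when $\m$ is semisimple, any one of left co-alternativity, right co-alternativity and co-flexibility already implies coassociativity, and so does the dual of any one identity of Bol-Moufang type. If no simple ideal of $\m$ is a Lie algebra, cocommutativity follows too (Theorem~\ref{thm:main}). A single co-Moufang identity implies coassociativity for all $\m$ that are perfect or have zero center (Theorem~\ref{thm:center}). For semisimple $\m$, the deformations in Theorem~\ref{thm:main} that satisfy the left and right Hopf-Moufang identities are tensor products of an ordinary quantized enveloping algebra and an undeformed factor (Theorem~\ref{thm:split}). Instead of bounding the degree of the first term of $C_h(a)$, we view its leading part as a polynomial function and study its zeros.

Section~\ref{sec:examples} marks the limits of these results. The dual of $(xx)x=x(xx)$ does not imply coassociativity, and Theorem~\ref{thm:main} does not extend to centerless algebras. We also find non-cocommutative, non-coassociative Hopf-Moufang deformations of $U(\M(\alpha,\beta,\gamma))$; the search for non-cocommutative ones is discussed in \cite[\S9]{MPS}.

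\section{Cocommutativity}
Put $U=U(\m)$ and let $\Delta^r\colon U\to U^{\otimes r}=U(\m^r)$ be the iterated coproduct. By the Poincar\'e-Birkhoff-Witt theorem of \cite{PS04}, $a^n\mapsto a^n$ ($a\in\m$) defines a coalgebra isomorphism $S(\m)\to U$, and the filtration $\FF_d$ of $U^{\otimes r}$ by total degree has $\FF_d/\FF_{d-1}=S^d(\m^r)$. We regard elements of $S(\m^r)$ as polynomials in $x_1,\dots,x_r\in\m^*$. Applying $\Delta$ to a tensor factor replaces its variable by a sum of two variables, and applying $\epsilon$ sets it to zero. As observed in \cite{PS15}, $Q:=p\Delta$ is bijective, since $Q(a^n)=2^na^n$.

\begin{lemma}\label{lem:gr}
Let $\varphi\colon U^{\otimes r}[[t]]\to U^{\otimes s}[[t]]$ be a morphism of $k[[t]]$-coalgebras with $\varphi(1)=1$. Then $\varphi$ preserves the filtration $\FF_d[[t]]$, and it induces on $S^d(\m^r)[[t]]$ the $d$th symmetric power of its restriction to the primitive elements.
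\end{lemma}
\begin{proof}
The coproduct with $d$ outputs, followed by $(\Id-\epsilon)^{\otimes d}$, intertwines $\varphi$ and $\varphi^{\otimes d}$. Its kernel is $\FF_{d-1}[[t]]$, and it sends a product of $d$ primitive elements to the sum of their tensor products in all orders.
\end{proof}

We make $U^{\otimes r}$ a $U$-bimodule through $\Delta^r$, with multiplication operators $L_x,R_x$. For $a\in\m$ we have $\Delta^r(a)\in\Nalt(U^{\otimes r})$, whence
\begin{equation}\label{eq:LR}
L_{a^n}=L_a^n,\qquad R_{a^n}=R_a^n,\qquad [L_a,R_a]=0.
\end{equation}
Put $\ad_a=L_a-R_a$. The element $g=\exp(ta)$ is group-like, so Lemma~\ref{lem:gr} applies to $\exp(t\ad_a)=L_gR_g^{-1}$. Thus $\ad_a$ preserves the filtration and induces the derivation of $S(\m^r)$ that acts as $\ad_a$ on each copy of $\m$.

By a \emph{derivation} $D\colon U\to U^{\otimes r}$ we mean a linear map with $D(xy)=D(x)\Delta^r(y)+\Delta^r(x)D(y)$. If two algebra homomorphisms $U_h(\m)\to U_h(\m)^{\otimes r}$ reduce to $\Delta^r$ and agree modulo $h^n$, the coefficient of $h^n$ in their difference is a derivation (cf.\ \cite[Lemma~2.2]{PS15}). A derivation $D\neq0$ does not vanish on $\m$. Let $d$ be minimal with $D(\m)\subseteq\FF_d$, and let $\sigma_a\in S^d(\m^r)$ be the class of $D(a)$. We call the non-zero linear map $\sigma\colon a\mapsto\sigma_a$ the \emph{symbol} of $D$.

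\begin{lemma}\label{lem:symbol}
The symbol of a derivation satisfies
\begin{equation}\label{eq:cocycle}
\sigma_{[a,b]}=\ad_a\sigma_b-\ad_b\sigma_a,
\end{equation}
and \eqref{eq:malcev} holds on the smallest $\ad_\m$-stable subspace $W$ containing all $\sigma_a$.
\end{lemma}
\begin{proof}
The first assertion is clear. Let $E=U\oplus U^{\otimes r}$ be the split null extension, so that $\m\subseteq\Nalt(E)$. Apply $D$ to $(a,x,y)=-(x,a,y)=(x,y,a)$, with $x,y\in U$. The terms containing $D(x)$ or $D(y)$ cancel, and what remains says that $D(a)\in\Nalt(E)$. Since $\Nalt(E)$ is a Malcev algebra, $\Nalt(E)\cap\FF_d\subseteq U^{\otimes r}$ is $\ad_\m$-stable and \eqref{eq:malcev} holds on it. Its image in $S^d(\m^r)$ contains $W$.
\end{proof}

The properties of symbols that we use are polynomial identities in finitely many structure constants and coefficients. These generate a subfield of $k$ that embeds in $\CC$, and semisimplicity is detected by the Killing form. Hence, when drawing conclusions about a symbol, we may assume that $k=\CC$.

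We recall the structure of a semisimple $\m$ \cite{Sa,Ku68}. We have $\m=\g\oplus\oo$, where $\g$ is a semisimple Lie algebra and $\oo$ is the sum of the simple ideals that are not Lie algebras. Over $\CC$, $\oo=\M_1\oplus\dots\oplus\M_l$, where each $\M_i$ is a copy of the traceless octonions $\M$. The operators $\ad_a$, $a\in\M$, generate the Lie algebra $\so(\M)$ of the norm form, which also contains the derivations of $\M$. So $W$ is a module for
\[
\GG:=G\times\SO(\M_1)\times\dots\times\SO(\M_l),
\]
where $G$ is the adjoint group of $\g$. The next lemma can be derived from Carlsson's description of Malcev modules \cite{Ca1,Ca2}; we give a direct argument.

\begin{lemma}\label{lem:structure}
Let $\m=\M\oplus\n$ be semisimple over $\CC$ and let $\sigma$ have the properties in Lemma~\ref{lem:symbol}. Then $\sigma_b$ is $\SO(\M)$-invariant for $b\in\n$, and
\[
\sigma_a=\sum\nolimits_\nu\phi_\nu(D_\nu a)\qquad(a\in\M),
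\]
where $D_\nu\in\so(\M)$ and the $\phi_\nu\colon\M\to W$ are $\SO(\M)$-equivariant maps whose images are killed by $\ad_\n$.
\end{lemma}
\begin{proof}
Write $W=W_0\oplus W_1$, where $W_0$ is the space of $\so(\M)$-invariants and $W_1=\so(\M)W$. As $[\M,\M]=\M$, \eqref{eq:cocycle} gives $\sigma_\M\subseteq W_1$. Let $a,a'\in\M$ and $b\in\n$. Linearizing \eqref{eq:malcev} and using $J_{b,a'}=0$ we obtain $J_{a,a'}\ad_b=0$ on $W$. Some $J_{a,a'}$ is a non-zero element of the simple Lie algebra $\so(\M)$, so the submodule $\ad_bW$ is trivial. Thus $\ad_bW_1=0$, and $\ad_a\sigma_b=\ad_b\sigma_a=0$.

Choose $a\in\M$ such that $H=\ad_a$ has eigenspaces $\CC a,V_+,V_-$ with eigenvalues $0,1,-1$. Here $\dim V_\pm=3$, $[V_+,V_-]=\CC a$, and the product $V_-\times V_-\to V_+$ is a cross product. For $0\ne v\in V_-$ the operator $X=J_{a,v}$ kills $\CC a+V_+$ and equals $-3\ad_v$ on $V_-$. It has rank two and square zero, so it is a long root vector of $\so(\M)$. Also $[H,X]=2X$. On $W$ we have $HX+XH=0$, hence $HX=X$, $XH=-X$ and $X^2=XHX=-X^2$. Since $X^2=0$ on $W$, every highest weight of $W$ takes a value at most $1$ on the coroot of the highest root. This leaves the trivial, natural and spin modules, and the last one is not an $\SO(\M)$-module.

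Therefore $W_1=\bigoplus\phi_\nu(\M)$ for some equivariant embeddings $\phi_\nu$. By \eqref{eq:cocycle}, the components $D_\nu$ of $\sigma|_\M$ are derivations of $\M$.
\end{proof}

\begin{lemma}\label{lem:wedge}
Let $\m=\g\oplus\oo$ be semisimple. If $D\colon U\to U^{\otimes2}$ is a derivation with $D(\m)\subseteq\Lambda^2\m$, then $D(\oo)=0$ and $D(\g)\subseteq\Lambda^2\g$.
\end{lemma}
\begin{proof}
If $D\neq0$ then $D|_\m$ is its symbol, so we may take $k=\CC$. For each decomposition $\m=\M\oplus\n$ we have $\Lambda^2\m\cong\Lambda^2\M\oplus(\M\otimes\n)\oplus\Lambda^2\n$. The module $\Lambda^2\M$ is irreducible of dimension $21$ and $\n$ has zero center. So $\Lambda^2\m$ contains no copy of $\M$ killed by $\ad_\n$, and its $\SO(\M)$-invariants are $\Lambda^2\n$. By Lemma~\ref{lem:structure}, $D(\M)=0$ and $D(\n)\subseteq\Lambda^2\n$.
\end{proof}

For central simple algebras the following result is due to \cite{MP}.

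\begin{theorem}\label{thm:cocommutative}
If $\m$ is semisimple and none of its simple ideals is a Lie algebra, then every coassociative bialgebra deformation of $U(\m)$ is cocommutative.
\end{theorem}
\begin{proof}
Suppose that $\delta_h=\Delta_h-\Delta_h^{\op}$ has a first non-zero coefficient $D$. It is a derivation. With $\tau$ the flip, coassociativity gives
\[
(\Id\otimes\Delta_h)\delta_h=(\delta_h\otimes\Id)\Delta_h+(\tau\otimes\Id)(\Id\otimes\delta_h)\Delta_h.
\]
The lowest coefficient of this equality at $a\in\m$ says that $D(a)\in U\otimes\m$. Being skew-symmetric, $D(a)$ lies in $\Lambda^2\m$. Lemma~\ref{lem:wedge} yields $D=0$, a contradiction.
\end{proof}

\section{Coassociativity}
Suppose that $C_h=h^nC_n+\cdots$ with $C_n\ne0$. Then $C_n$ is a derivation; let $\sigma$ be its symbol, of degree $d$. Every coproduct satisfies the pentagon relation
\[
(\Delta_h\otimes\Id\otimes\Id-\Id\otimes\Delta_h\otimes\Id+\Id\otimes\Id\otimes\Delta_h)C_h=(C_h\otimes\Id+\Id\otimes C_h)\Delta_h,
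\]
and $\epsilon$ applied to any tensor factor kills $C_h$. Therefore each $s=\sigma_a$ is a \emph{normalized $3$-cocycle}: it vanishes when one of its arguments is zero, and
\begin{equation}\label{eq:pentagon}
s(x+y,z,w)-s(x,y+z,w)+s(x,y,z+w)=s(x,y,z)+s(y,z,w).
\end{equation}
In particular $d\geq3$, and $\sigma_a$ is trilinear if $d=3$. For polynomials $f,F$ put
\begin{align*}
\partial f(x,y)&=f(x+y)-f(x)-f(y),\\
\partial F(x,y,z)&=F(x,y)+F(x+y,z)-F(y,z)-F(x,y+z).
\end{align*}
Through $S(\m)\cong U$ these formulas also define $\partial$ on $U$ and $U^{\otimes2}$. The cohomology of a symmetric coalgebra is the exterior algebra (see \cite{Dr} or \cite[XVIII.7]{Ka}). We use this in the following form.
\begin{enumerate}
\item[(H2)] If $\partial F=0$, then $F=\partial f+B$ with $B$ bilinear and skew-symmetric.
\item[(H3)] A homogeneous solution $s$ of \eqref{eq:pentagon} of degree $d>3$ equals $\partial F$, with $F$ homogeneous of degree $d$.
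\end{enumerate}
If $s$ is normalized, then $F(x,0)=s(x,0,0)=0$ and $F(0,z)=-s(0,0,z)=0$.

We first translate dual identities into conditions on symbols.

\begin{lemma}\label{lem:key}
Let $D\colon U\to U^{\otimes r}$ be a derivation with $p^{ij}D=0$. If $a\in\m$ and $D(a)\in\FF_d$, then the class of $D(a)$ in $S^d(\m^r)$ vanishes, identically in $t$, under the substitution $x_j=x_i\circ\exp(t\ad_a)$.
\end{lemma}
\begin{proof}
Let $g=\exp(ta)$ and $c(t)=R_g^{-1}D(g)$. From $g'=ag$ we get $D(g)'=R_gD(a)+L_aD(g)$. By \eqref{eq:LR}, $c'=D(a)+\ad_ac$, and $c(0)=0$. Hence
\[
c(t)=\Psi D(a)\in\FF_d[[t]],\qquad\text{where }\Psi=\sum_{m\ge0}\frac{t^{m+1}}{(m+1)!}\ad_a^m .
\]
The map $\Theta(u\otimes v)=R_g^{-2}\bigl((ug)(vg)\bigr)$ is a morphism of coalgebras with $\Theta(1\otimes1)=1$. For $b\in\m$ it satisfies $\Theta(b\otimes1)=b$ and $\Theta(1\otimes b)=\exp(t\ad_a)b$. In the equality $p^{ij}R_gc(t)=0$, apply $R_g^{-2}$ to the factor that contains the product and $R_g^{-1}$ to the others. The result is $\Theta^{ij}c(t)=0$, where $\Theta^{ij}$ is defined like $p^{ij}$. By Lemma~\ref{lem:gr}, $\Theta^{ij}$ induces the substitution in the statement. This substitution commutes with $\ad_a$, hence with $\Psi$, and $\Psi$ is injective.
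\end{proof}

When $\m$ is semisimple over $\CC$ we identify $\m^*$ with $\m$ by means of the sum $(\,,)$ of the Killing form of $\g$ and the norm forms of the $\M_i$. Fix $1\le i<j\le3$, and write $s(x,y;z)$ for the value of $s$ with $x$ in position $i$, $y$ in position $j$ and $z$ in the remaining position. In Lemma~\ref{lem:key} the same element $a$ selects the polynomial and moves the point. The next lemma separates these two roles.

\begin{lemma}\label{lem:orbits}
Let $\m$ be semisimple over $\CC$ and let $\sigma\colon\m\to S^d(\m^3)$ have the properties in Lemma~\ref{lem:symbol}. If $\sigma_a(x,\exp(\ad_a)x;z)=0$ for all $a,x,z\in\m$, then
\[
\sigma_b(x,gx;z)=0\qquad\text{for all } b,x,z\in\m \text{ and } g\in\GG.
\]
\end{lemma}
\begin{proof}
Let $\h$ be a Cartan subalgebra of $\m$, i.e., the sum of a Cartan subalgebra of $\g$ and a non-isotropic line in each copy of $\M$. The operators $\ad_a$, $a\in\h$, commute, and the elements $b\in\h$ with $\exp(\ad_b)=\Id$ span $\h$. Comparing the hypothesis for $a$ and $a+b$ we find
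\begin{equation}\label{eq:torus}
\sigma_b(x,\exp(\ad_a)x;z)=0\qquad\text{for all }a,b\in\h .
\end{equation}

In each summand $\g,\M_1,\dots,\M_l$, every pair $(x,gx)$ is a limit of pairs $(x,\exp(\ad_a)x)$ with $a$ in a Cartan subalgebra. For $\g$ this is the density of semisimple elements in $G$. For $\M$, if $a$ is non-isotropic then $\ad_a$ is diagonalizable on $a^\perp$ with eigenvalues $\pm\lambda\neq0$, so some $\exp(t\ad_a)$ is $-\Id$ on $a^\perp$. When $(x,x)=(y,y)$ and $a=x+y$ is non-isotropic, this map sends $x$ to $y$. We may therefore take $b$ in one summand and freeze the components of $x,gx,z$ in the other summands, assuming that those of $x,gx$ form pairs of this kind. Freezing commutes with the action of the chosen summand, and \eqref{eq:torus} remains valid for it. Two cases are left.

\emph{The summand $\g$.} By \eqref{eq:cocycle} and Whitehead's first lemma, $\sigma_b=\ad_b\phi$ for a polynomial $\phi$ on $\g^3$. Let $P=(x,gx;z)$. If $g=\exp(\ad_a)$ with $a$ semisimple, then \eqref{eq:torus} says that $\phi$ is constant along the curve $\exp(t\ad_a)P$, so $\phi(gP)=\phi(P)$. By continuity this holds for all $g\in G$. Applying it to $vP$ and $vgv^{-1}$ we obtain $\phi(vgP)=\phi(vP)$ for all $v\in G$. Thus the algebraic subgroup
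\[
K=\{w\in G\mid\phi(vwP)=\phi(vP)\text{ for all }v\in G\}
\]
contains every element that sends $x$ to $gx$. It then contains the stabilizers of $x$ and $gx$, so its Lie algebra contains $gx$ and the centralizer $\g^x$.

Let $x$ be regular semisimple. Its orbit spans $\g$, so for $g$ in a dense open set $gx$ has a non-zero component in every root space of the Cartan subalgebra $\g^x$. Then $K=G$, $\phi$ is constant on $GP$, and $\sigma_b(P)=0$ for all $b\in\g$. Such points $P$ are dense among those under consideration.

\emph{A summand $\M$.} By density it is enough to consider
\[
P=(u_1+u_2,\ u_1-u_2;\ \lambda u_1+\mu u_2+u_3),
\]
where $u_1,u_2,u_3$ are orthogonal and non-isotropic, and $u_1+u_2$ is non-isotropic. By Witt's theorem, the $\SO(\M)$-orbit of $P$ is obtained by letting $(u_1,u_2,u_3)$ run over all orthogonal triples with the same norms. By Lemma~\ref{lem:structure}, $\sigma_b(P)=\sum(D_\nu b,\Phi_\nu(P))$ for some equivariant maps $\Phi_\nu\colon\M^3\to\M$. The vector $\Phi_\nu(P)$ is fixed by the stabilizer $\SO_4$ of $P$. So it is a combination of $u_1,u_2,u_3$, with coefficients that are constant on the orbit. Hence there are $E_1,E_2,E_3\in\so(\M)$ such that, on the whole orbit,
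\[
\sigma_b(P)=(b,E_1u_1+E_2u_2+E_3u_3).
\]

We saw that some $\exp(t\ad_{u_1})$ sends $u_1+u_2$ to $u_1-u_2$, so \eqref{eq:torus} gives $(u_1,E_2u_2+E_3u_3)=0$. Changing the sign of $u_3$ shows that both summands vanish. After rescaling, this says that the matrices of $E_2$ and $E_3$ in an orthonormal basis are zero.

Next, $b=[u_1,u_2]$ is non-isotropic and $\ad_b$ restricts to a non-zero skew operator of the plane $\CC u_1+\CC u_2$. The maps $\exp(t\ad_b)$ induce all rotations of this plane, and one of them sends $u_1+u_2$ to $u_1-u_2$. So $([u_1,u_2],E_1u_1)=0$. As $u_2$ varies, the vectors $[u_1,u_2]$ span $u_1^\perp$, which contains $E_1u_1$. Thus $E_1u_1=0$, and $\sigma_b(P)=0$ for all $b\in\M$.
\end{proof}

The last ingredient, proved in the appendix, concerns a single polynomial.

\begin{lemma}\label{lem:vanishing}
Let $\m$ be semisimple over $\CC$. A homogeneous normalized $3$-cocycle $s$ such that $s(x,gx;z)=0$ for all $x,z\in\m$ and $g\in\GG$ is zero.
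\end{lemma}

\begin{theorem}\label{thm:main}
Let $\m$ be a semisimple Malcev algebra. For a bialgebra deformation of $U(\m)$ the following are equivalent:
\begin{enumerate}
\item it is coassociative;
\item it is left co-alternative;
\item it is right co-alternative;
\item it is co-flexible;
\item it satisfies the dual of some identity of Bol-Moufang type.
\end{enumerate}
If no simple ideal of $\m$ is a Lie algebra, in particular if $\m=\M(\alpha,\beta,\gamma)$, then each of these conditions implies cocommutativity.
\end{theorem}
\begin{proof}
Clearly (1) implies the other conditions. Assume that $p_h^{ij}C_h=0$ and that $C_h$ has a first non-zero coefficient $C_n$. Then $p^{ij}C_n=0$, so Lemma~\ref{lem:key} applies to the symbol $\sigma$ of $C_n$. Over $\CC$ the series in $t$ converges, and $t=-1$ gives the hypothesis of Lemma~\ref{lem:orbits}. By Lemmas~\ref{lem:orbits} and~\ref{lem:vanishing}, $\sigma=0$, a contradiction. So each of (2), (3), (4) implies (1).

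Assume (5), with the repeated letter in positions $i,j$. To each bracketing attach the set of positions whose deletion leaves a left-bracketed triple:
\[
\begin{array}{ccccc}
1(2(34))&1((23)4)&(1(23))4&((12)3)4&(12)(34)\\
\emptyset&\{1\}&\{1,2,3\}&\{1,2,3,4\}&\{3,4\}
\end{array}
\]
Let $X$ be the symmetric difference of the sets attached to the two sides of the identity. If $X$ contains a position other than $i,j$, then applying $\epsilon$ there gives (2), (3) or (4). Otherwise $X\subseteq\{i,j\}$, and by the table there are two possibilities.

If $X$ is $\{1,2\}$, $\{2,3\}$ or $\{3,4\}$, the two iterated coproducts differ by $C_h$ followed by $\Delta_h$ in one factor. Then $Q$ applied to that factor kills a first non-zero coefficient $C_n$, which is impossible. If $X$ is $\{1\}$ or $\{4\}$, they differ by $(\Id\otimes C_h)\Delta_h$ or $(C_h\otimes\Id)\Delta_h$. At $a\in\m$ we get $p^{1j}(1\otimes C_n(a))=0$ or $p^{i4}(C_n(a)\otimes1)=0$, and again $C_n=0$. This proves (1).

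The last assertion follows from Theorem~\ref{thm:cocommutative}.
\end{proof}

For the co-Moufang identities, much less than semisimplicity is needed. We use Engel's theorem for Malcev algebras \cite{Ku68,St}: if a finite-dimensional Malcev algebra acts on a finite-dimensional Malcev module by nilpotent operators, then these generate a nilpotent associative algebra.

\begin{theorem}\label{thm:center}
Suppose that $[\m,\m]=\m$ or that $\m$ has zero center. Then any bialgebra deformation of $U(\m)$ that satisfies one of the three co-Moufang identities is coassociative.
\end{theorem}
\begin{proof}
Otherwise let $\sigma\neq0$, of degree $d$, be the symbol of $C_n$. The iterated coproducts in the left and right identities differ by $(\Delta_h\otimes\Id\otimes\Id+\Id\otimes\Id\otimes\Delta_h)C_h$. Those in the middle identity differ by $(\Delta_h\otimes\Id\otimes\Id)C_h-(C_h\otimes\Id)\Delta_h$. With $x'=x\circ\exp(t\ad_a)$, Lemma~\ref{lem:key} gives in the left, right and middle cases respectively
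\begin{equation}\label{eq:moufang}
\begin{aligned}
\sigma_a(x+y,x',z)+\sigma_a(x,y,x'+z)&=0,\\
\sigma_a(y+x,z,x')+\sigma_a(y,x,z+x')&=0,\\
\sigma_a(x+y,z,x')-\sigma_a(x,y,z)&=0.
\end{aligned}
\end{equation}

Suppose that $d>3$. Pass to $\CC$ and write $\sigma_a=\partial F$ by (H3). The product $(x,\lambda)(y,\mu)=(x+y,\lambda+\mu+F(x,y))$ makes $\m^*\times\CC$ an analytic loop with central associator $\sigma_a$. It is a Moufang loop by \eqref{eq:moufang} at $t=0$, and its tangent algebra is abelian because $d>2$. An analytic Moufang loop is given locally by the Campbell-Hausdorff series of its tangent algebra \cite{Ma}. So this loop is associative near the unit, and $\sigma_a=0$ for all $a$, a contradiction.

Thus $d=3$ and $\sigma_a$ is trilinear. Separate the terms of \eqref{eq:moufang} by their degrees in $y$ and $z$. In each case, $t=0$ shows that $\sigma_a\in\Lambda^3\m$, and then the terms containing both $y$ and $z$ give $\sigma_a(x'-x,y,z)=0$. Hence
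\begin{equation}\label{eq:commuting}
(\ad_a\otimes\Id\otimes\Id)\sigma_a=0.
\end{equation}
(For Lie algebras this relation was obtained in \cite{PS15} from two co-Moufang identities.) In particular $\ad_a\sigma_a=0$. Linearizing and using \eqref{eq:cocycle}, we get $\sigma_{[a,b]}=2\ad_a\sigma_b$, so $\ker\sigma$ is a proper ideal. By Lemma~\ref{lem:symbol},
\[
0=\ad_aJ_{a,b}\,\sigma_a=\ad_a\Bigl(\tfrac12\sigma_{[[a,b],a]}-\tfrac14\sigma_{[a,[b,a]]}\Bigr)=-\tfrac18\,\sigma_{\ad_a^3b}.
\]
By Engel's theorem $\m/\ker\sigma$ is nilpotent, so $[\m,\m]\neq\m$.

Let $I\neq0$ be the span of the images of the maps $f(b)=(\Id\otimes\xi\otimes\eta)\sigma_b$, with $\xi,\eta\in\m^*$. Contracting $\sigma_{[a,b]}=2\ad_a\sigma_b$ shows that $I$ is an ideal. By \eqref{eq:commuting}, $[a,f(a)]=0$, and so $[a,f(b)]=[f(a),b]$. For the commuting pair $a,f(a)$, identity \eqref{eq:malcev} reads $[\ad_a^2,\ad_{f(a)}]=0$. Therefore
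\[
\ad_a^5f(b)=\ad_a^4[f(a),b]=[f(a),\ad_a^4b]=[a,f(\ad_a^4b)]=0.
\]
By Engel's theorem $I$ contains a non-zero central element. Both alternatives in the hypothesis fail, a contradiction.
\end{proof}

We finally take the product into account. The use of Levi's theorem below is borrowed from \cite{PS15}, and that of conjugation from Drinfeld \cite{Dr}.

\begin{theorem}\label{thm:split}
Let $\m=\g\oplus\oo$ be semisimple. A bialgebra deformation of $U(\m)$ that satisfies the left and right Hopf-Moufang identities and one of the conditions of Theorem~\ref{thm:main} is equivalent to $U_h(\g)\otimes U(\oo)[[h]]$, where $U_h(\g)$ is associative and coassociative. In particular, it is trivial if $\g=0$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, $\Delta_h$ is coassociative. Put $N=U(\g)$, so that $U=N\otimes U(\oo)$, and let $\pi=\Id\otimes\epsilon\colon U\to N$. Elements of $N$ commute with $\oo$ and annihilate the associator of $U$ in any position. Say that the deformation is \emph{split modulo $h^n$} if for $0<i<n$
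\[
p_i=0,\qquad\Delta_i(\oo)=0,\qquad\Delta_i(\g)\subseteq N\otimes N.
\]
This holds for $n=1$. Assuming it for $n$, we will obtain it for $n+1$ by transporting the structure along maps $\Id+h^n\varphi$ with $\varphi(1)=0$ and $\epsilon\varphi=0$. The composition of all these maps converges to the required equivalence. Such a transport changes nothing modulo $h^n$, and it subtracts $\partial\varphi(a)$ from $\Delta_n(a)$ for $a\in\m$.

We start with the coproduct. Since $\Delta_i(N)\subseteq N\otimes N$ for $i<n$, coassociativity gives $\partial\Delta_n(\oo)=0$ and $\partial\Delta_n(\g)\subseteq N^{\otimes3}$. Apply (H2) to $\Delta_n(a)$ for $a\in\oo$, and to $(\Id-\pi^{\otimes2})\Delta_n(a)$ for $a\in\g$. After a transport we have
\[
\Delta_n(\oo)\subseteq\Lambda^2\m,\qquad\Delta_n(\g)\subseteq N\otimes N+\Lambda^2\m.
\]
As $H^1(\g,N\otimes N)=0$, there is $F\in1+h(N\otimes N)[[h]]$ with $\Delta_h\equiv F\Delta F^{-1}$ modulo $h^n$ on $N$ \cite[XVIII.2]{Ka}, and hence on $U$. Write $\Delta_h=F\Delta F^{-1}+h^nE+\cdots$. Since $F\Delta F^{-1}$ is multiplicative for $p$, the multiplicativity of $\Delta_h$ gives
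\begin{multline*}
E(xy)-E(x)\Delta(y)-\Delta(x)E(y)\\
=(p_n\otimes p+p\otimes p_n)(\Id\otimes\tau\otimes\Id)(\Delta x\otimes\Delta y)-\Delta p_n(x\otimes y).
\end{multline*}
The right-hand side is a symmetric tensor, so $D=E-E^{\op}$ is a derivation. By Whitehead's lemma there is $\rho\in N\otimes N$ with $\pi^{\otimes2}D(a)=[\rho,\Delta(a)]$ for $a\in\g$. The derivation $D-[\rho,\Delta(\cdot)]$ equals $2\Delta_n$ on $\oo$ and $2(\Id-\pi^{\otimes2})\Delta_n$ on $\g$, so it maps $\m$ into $\Lambda^2\m$. By Lemma~\ref{lem:wedge}, $\Delta_n(\oo)=0$ and $\Delta_n(\g)\subseteq N\otimes N$.

We now work in $\overline U=U_h(\m)/h^{n+1}U_h(\m)$, where $h\,x\bullet y=h\,xy$. For $a\in\m$ we have $\Delta_h(a)=\Delta(a)+hT(a)$, with $T(a)\in(N\otimes N)[h]$ and $T(\oo)=0$. Take $a$ as the repeated letter in the left and right Hopf-Moufang identities. The term $hT(a)$ contributes equally to both sides, and what remains says that $a\in\Nalt(\overline U)$.

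Write $a\bullet b-b\bullet a=[a,b]+h^n\kappa(a,b)$ for $a,b\in\m$; then $\epsilon\kappa=0$. Applying $\Delta_h$ shows that $\partial\kappa(a,b)$ lies in $N\otimes N$, and that it vanishes if $a,b\in\oo$. So $\kappa(a,b)-\pi\kappa(a,b)$ is primitive, and $\kappa(\oo,\oo)\subseteq\m$. Thus $\kappa$ takes values in $P=(N\cap\FF_q\cap\ker\epsilon)\oplus\oo$ for large $q$. Now $\m\oplus h^nP$ is a finite-dimensional Malcev subalgebra of $\Nalt(\overline U)$ with radical $h^nP$. By Levi's theorem for Malcev algebras \cite{Gr,Ku77} the radical has a complementary subalgebra. That is, there is $w\colon\m\to P$ such that $a\mapsto a+h^nw(a)$ is a homomorphism:
\[
w([a,b])=\kappa(a,b)+[w(a),b]+[a,w(b)].
\]
Since $\oo=[\oo,\oo]$, this formula gives $w(\oo)\subseteq\m$. By the universal property the homomorphism extends to an algebra map $\Id+h^n\psi\colon U\to\overline U$, with $\psi(1)=0$ and $\epsilon\psi=0$. Transport along $\Id-h^n\psi$ makes $p_n=0$. It adds $\partial w(a)$ to $\Delta_n(a)$, and $\partial w(\oo)=0$, $\partial w(\g)\subseteq N\otimes N$. The deformation is now split modulo $h^{n+1}$.
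\end{proof}

\section{Non-coassociative deformations}\label{sec:examples}

\begin{example}
Let $\m=\M(\alpha,\beta,\gamma)$. The quadratic Casimir element $c\in U$ commutes and associates with all elements \cite{ZS}, and $\epsilon(c)=0$. Extend a non-zero derivation $\theta$ of $\m$ to $U$. Let $q(X,Y)\ne0$ be a homogeneous polynomial divisible by $XY$, and put
\[
p_h=p,\qquad\Delta_h(x)=\sum_{m\ge0}\frac{h^m}{m!}\,q(c\otimes1,1\otimes c)^m\,\Delta(\theta^mx).
\]
By the Leibniz rule $\Delta_h$ is multiplicative, and $\epsilon$ is a counit. The three Hopf-Moufang identities hold in $U$. They persist, because a factor $c^i\otimes c^j$ in the coproduct multiplies both sides by $c^{i+j}$.

Choose $a\in\m$ with $\ell=\theta a\neq0$. The leading part of $\Delta_1(a)$ is $F(x,y)=q(c(x),c(y))\,\ell(x+y)$, where $c(x)$ is the quadratic form defined by $c$. That of $C_1(a)$ is $\partial F$. On the hyperplane $\ell(x)=0$,
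\[
\partial F(x,y,-x-y)=q(c(x),c(y))\,\ell(y),
\]
which is not identically zero. So \emph{$\Delta_h$ is not coassociative, and it is cocommutative only when $q$ is symmetric}. In particular, the condition on the coproduct in Theorem~\ref{thm:split} cannot be dropped.

Take now $q=XY(X-Y)^2$. We claim that the dual of $(xx)x=x(xx)$, namely
\[
\sum(x_{[1][1]}x_{[1][2]})x_{[2]}=\sum x_{[1]}(x_{[2][1]}x_{[2][2]}),
\]
holds. Here $p\Delta_h=Q$ and $\Delta_h$ is cocommutative, so the claim is that $\sum[Q(x_{[1]}),x_{[2]}]=0$. The coefficients of $\Delta_h(x)$ are combinations of tensors $c^ia^m\otimes c^ja^n$ with $a\in\m$. Any two elements of $\m$ generate a Lie algebra, hence an associative subalgebra of $U$. Therefore $\ad_a$ preserves the span of the $r$th powers of elements of $\m$ for each $r$, and so it commutes with $Q$. Thus $Q(c^ia^m)$ commutes with $a$, and by \eqref{eq:LR} with $c^ja^n$. This proves the claim.
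\end{example}

\begin{example}
Let $\g$ be the centerless Lie algebra spanned by $e$ and an abelian ideal with basis $u,v,w,z$, on which $\ad_e$ is diagonal with eigenvalues $-2,1,1,2$. Put $\omega=v\otimes w-w\otimes v$. Keep the product of $U(\g)$, let $u,v,w$ be primitive, and set
\[
\Delta_h(z)=\Delta(z)+h\,\omega,\qquad\Delta_h(e)=\Delta(e)+h\,z\otimes u.
\]
The relations of $\g$ are preserved, so this is a bialgebra deformation. The coassociator kills $u,v,w,z$, and $C_h(e)=h^2\omega\otimes u\neq0$.

Both iterated coproducts take values in $A[[h]]$, where $A$ is generated by $\Delta^3(e)$ and $k[u,v,w,z]^{\otimes3}$. They agree modulo the two-sided ideal $(\omega\otimes1)A$. With $g=\exp(te)$, this ideal is spanned by the coefficients of the series $(\omega\otimes1)(f_1g\otimes f_2g\otimes f_3g)$, $f_i\in k[u,v,w,z]$. The map $p^{12}$ kills them because $vgw=wgv$. So the deformation is \emph{left co-alternative but not coassociative}, although by Theorem~\ref{thm:center} every co-Moufang deformation of $U(\g)$ is coassociative.
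\end{example}

\appendix
\section{Proof of Lemma \ref{lem:vanishing}}
Call $x\in\m$ \emph{regular} if its component in $\g$ is regular semisimple and its components in the copies of $\M$ are non-isotropic. Regular elements are dense, and the $\GG$-orbit of each of them spans $\m$. Let $d$ be the degree of $s$.

\medskip
\emph{Positions $1,2$ or $2,3$.} The polynomial $s(z,y,x)$ is again a normalized $3$-cocycle, so we only consider positions $1,2$. Suppose that $s\neq0$, and let $s_0$ be its part of lowest total degree $m$ in the first two arguments. Then $2\le m<d$ and $s_0(x,gx,w)=0$. The terms of \eqref{eq:pentagon} of total degree $m$ in $x,y,z$ say that $\partial s_0(\cdot,\cdot,w)=0$ for each $w$. If $m=2$, then $s_0(\cdot,\cdot,w)$ is bilinear and vanishes on $O\times O$ for a regular orbit $O$, so it is zero. If $m>2$, then by (H2) it equals $\partial f$ with $f$ homogeneous of degree $m$, and $0=\partial f(x,x)=(2^m-2)f(x)$. In both cases $s_0=0$, a contradiction.

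\medskip
\emph{Positions $1,3$.} If $d=3$, then $s$ is trilinear and vanishes on $O\times\m\times O$, so it is zero. Otherwise $s=\partial F$ with $F(\cdot,0)=F(0,\cdot)=0$. Let $\nabla_xf=f(\cdot+x)-f$. For a regular orbit $O$ the hypothesis reads
\begin{equation}\label{eq:nabla}
\nabla_zF(x,\cdot)=\nabla_xF(\cdot,z)\qquad(x,z\in O).
\end{equation}
A polynomial killed by $\nabla_z$ for all $z$ in a spanning set is constant.

We first find a polynomial $F_O$ with $\partial F_O=0$ that agrees with $F$ on $O\times\m$ and on $\m\times O$. Choose a basis $\{e_i\}\subseteq O$ of $\m$. By \eqref{eq:nabla}, the polynomial $c_{ij}=\nabla_{e_i}F(e_j,\cdot)-\nabla_{e_j}F(e_i,\cdot)$ is killed by every $\nabla_z$ with $z\in O$, so it is constant. Let $B$ be the skew bilinear form with $B(e_j,e_i)=c_{ij}/2$. The polynomials $f_j=F(e_j,\cdot)-B(e_j,\cdot)$ satisfy $\nabla_{e_i}f_j=\nabla_{e_j}f_i$. On products of binomial coefficients in the coordinates, the $\nabla_{e_i}$ act as partial derivatives do on divided powers. So the Poincar\'e lemma provides $f$ with $f(0)=0$ and $\nabla_{e_j}f=f_j$ for all $j$.

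Put $F_O=\partial f+B$. The difference $H=F-F_O$ satisfies \eqref{eq:nabla} and vanishes when either argument is zero. Each $H(e_j,\cdot)$ is constant, hence zero. Now \eqref{eq:nabla} with $x=e_j$ gives $H(\cdot,z)=0$ for $z\in O$, and then \eqref{eq:nabla} gives $H(x,\cdot)=0$ for $x\in O$, as required.

We next show that $F_O$ does not depend on $O$. For regular orbits $O,O'$, the difference $F_O-F_{O'}$ vanishes on $O\times O'$ and on $O'\times O$. Write it as $\partial f+B$, with a new polynomial $f$, $f(0)=0$, and a new skew form $B$. Antisymmetrizing shows that $B$ vanishes on $O\times O'$, so $B=0$ and
\begin{equation}\label{eq:additive}
f(x+x')=f(x)+f(x')\qquad(x\in O,\ x'\in O').
\end{equation}
Let $\mathcal N$ be the cone of elements whose component in $\g$ is nilpotent and whose other components are isotropic. It has two properties, which can be checked in each summand.
\begin{enumerate}
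\item \emph{For $v\in\mathcal N$, every regular orbit contains a line $x+\CC v$.} In $\g$, take a Borel subalgebra $\mathfrak b$ with $v\in[\mathfrak b,\mathfrak b]$ and a point $x\in\mathfrak b$ of the orbit; all elements of $x+[\mathfrak b,\mathfrak b]$ are conjugate to $x$. In $\M$, take $x\perp v$ of the prescribed norm.
\item \emph{$\mathcal N+\mathcal N$ is dense in $\m$.} In $\g$, let $v,v'$ be principal nilpotent elements of opposite Borel subalgebras. Their centralizers lie in opposite nilradicals, so $[\g,v]+[\g,v']=(\g^v\cap\g^{v'})^\perp=\g$, and the sum map $Gv\times Gv'\to\g$ is dominant. In $\M$, every non-isotropic vector lies in a hyperbolic plane.
\end{enumerate}
Suppose that $f$ has degree $m\geq2$, with leading form $f_m$. Restricting \eqref{eq:additive} to the lines in (1) gives $f_m(v+v')=f_m(v)+f_m(v')$ for all $v,v'\in\mathcal N$. The choice $v=v'$ shows that $f_m$ vanishes on $\mathcal N$. It then vanishes on $\mathcal N+\mathcal N$, contrary to (2). So $f$ is linear and $F_O=F_{O'}$.

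Thus $F(x,y)=F_O(x,y)$ for a fixed $O$, all regular $x$ and all $y$. By density $F=F_O$, and $s=\partial F_O=0$. \qed

\end{document}
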